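\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\IC}{\mathbb C}
\newcommand{\IP}{\mathbb P}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\K}{\mathrm K}
\newcommand{\tX}{\widetilde X}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\td}{td}
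\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\title[Symplectic quotients in arbitrary deformation type]{Terminalizations of quotients of compact hyperk\"ahler manifolds of arbitrary deformation type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite symplectic quotient of a compact hyperk\"ahler manifold fails to be terminal exactly when the group contains a reflection, that is, an element whose fixed locus has codimension~$2$. Bertini, Grossi, Mauri and Mazzon found the reflections among the induced automorphisms of Hilbert schemes and generalized Kummer varieties. We make no assumption on the automorphism or on the deformation type. In dimension~$4$ a reflection has order $2$ or $3$, and in higher dimension it is an involution acting trivially on the second cohomology. This settles a question left open by those authors. A sixfold with a reflection has $b_2=7$, $b_3=8$ and the Chern numbers of a generalized Kummer sixfold. Its reflections generate one of five groups, and exactly one of these gives a smooth terminalization. A reflection in dimension at least $8$ would contradict a conjecture of Jiang on Riemann--Roch polynomials.
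\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Terminalizations of symplectic quotients}
One of the few ways of producing irreducible symplectic varieties is due to Fujiki \cite{Fuj83}. One divides a compact hyperk\"ahler manifold $X$ by a finite group $G$ of symplectic automorphisms, and then passes to a terminalization $Y\to X/G$. The second step has an effect only if $X/G$ has strictly canonical singularities, which means that $G$ contains an element of the following kind.

\begin{definition}
A \emph{reflection} of $X$ is a symplectic automorphism of finite order whose fixed locus has a component of codimension $2$.
\end{definition}

Bertini, Grossi, Mauri and Mazzon \cite{BGMM25} classified these terminalizations when $X$ is a Hilbert scheme $S^{[n]}$ or a generalized Kummer variety $\K_n(A)$, and $G$ is induced from the underlying surface. Their classification rests on \cite[Theorem~1.4]{BGMM25}: induced reflections exist only on $S^{[2]}$, $\K_2(A)$ and $\K_3(A)$, and they are involutions, apart from certain elements of order $3$ on $\K_2(A)$. They deduce that one blowup gives the terminalization away from the dissident locus \cite[Theorem~1.5]{BGMM25}, and they leave open whether this remains true for groups which are not induced.

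Since then, Mazzon \cite{Maz26} has treated Fano varieties of lines on cubic fourfolds, and another non-induced quotient of a fourfold of $\K3^{[2]}$ type is studied in \cite{DKPW26}. Fixed loci of involutions on the known manifolds are described in \cite{Mon12,KMO22,Flo24}. These works use an explicit model of $X$ or its lattice. Closer in method to the present paper is the work of Camere \cite{Cam12}, who applied the holomorphic Lefschetz formula to involutions of fourfolds with $b_2=23$.

\subsection{Classification results}
From now on, $X$ is \emph{any} compact hyperk\"ahler manifold of dimension $2n\geq4$, of known deformation type or not, and $G$ is \emph{any} finite group of symplectic automorphisms of $X$.

\begin{theorem}[\textit{cf.} Theorems~\ref{thm:order} and~\ref{thm:lefschetz}]\label{intro:general}
Let $g$ be a reflection of $X$.
\begin{enumerate}
\item Either $g$ has order $2$, or $g$ has order $3$ and $n=2$.
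\item The fixed locus of $g$ consists of one component $F_g$ of codimension $2$ and of finitely many points.
\item If $n\geq3$, then $g$ acts trivially on $H^k(X,\IQ)$ for $k<n$, in particular on $H^2(X,\IQ)$, and the restriction $H^k(X,\IQ)\to H^k(F_g,\IQ)$ is bijective for $k<n-1$.
\end{enumerate}
\end{theorem}

Both orders occur on $\K_2(A)$, and both ranges in (3) are sharp for $-\mathrm{id}$ on $\K_3(A)$. The first assertion answers the question above.

\begin{corollary}[\textit{cf.} Section~\ref{sec:order}]\label{intro:blowup}
Over the complement of the dissident locus, every terminalization of $X/G$ coincides with the blowup of the reduced singular locus.
\end{corollary}

In dimension $6$, no classification of hyperk\"ahler manifolds is available. Nevertheless, a single reflection forces the numerical invariants of the Kummer example.

\begin{theorem}[Sixfolds, \textit{cf.} Propositions~\ref{prop:RRsix}, \ref{prop:b2} and~\ref{prop:b3}]\label{intro:six}
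Suppose that $\dim X=6$ and that $X/G$ has strictly canonical singularities. Then
\[
b_2(X)=7,\quad b_3(X)=8,\quad c_2^3=30208,\quad c_2c_4=6784,\quad c_6=448,
\]
and the Riemann--Roch polynomial of $X$ is $4\binom{t/2+3}{3}$ after rescaling the variable, all as for $\K_3(A)$. The fixed locus of every reflection consists of a hyperk\"ahler fourfold with $b_2=23$ and of $140$ points.
\end{theorem}

By \cite[Proposition~8.1]{BGMM25}, the regular locus of $Y$ is simply connected if and only if $G$ is generated by reflections. We determine these groups for all sixfolds.

\begin{theorem}[Terminalizations in dimension $6$, \textit{cf.} Section~\ref{sec:term}]\label{intro:term}
Suppose that $\dim X=6$ and $G\neq1$. Every terminalization $Y$ of $X/G$ has quotient singularities. If its regular locus is simply connected, which is the case when $Y$ is smooth, then one of the five columns below occurs:
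\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c}
G & C_2 & C_2^2 & C_2^3 & C_2^4 & C_2^5\\ \hline
\text{number of reflections} & 1&2&4&8&16\\
b_2(Y) & 8&9&11&15&23\\
Y\text{ smooth} & \text{no}&\text{no}&\text{no}&\text{no}&\text{yes}
\end{array}
\]
\end{theorem}

For induced groups on $\K_3(A)$, this list was found in \cite[Theorem~1.10]{BGMM25}, where all five cases are realized. The last one is Floccari's construction \cite{Flo24}. According to the recent preprints \cite{FWZ26,Six26}, which we do not use, fourfolds and sixfolds with $b_2=23$ are of $\K3^{[n]}$ type. This applies to $F_g$ in Theorem~\ref{intro:six} and to the smooth $Y$ in Theorem~\ref{intro:term}.

\begin{corollary}[\textit{cf.} Section~\ref{sec:known}]\label{intro:known}
Suppose that $X$ is of a known deformation type and that $X/G$ has strictly canonical singularities. Then $X$ is a deformation of $S^{[2]}$, $\K_2(A)$ or $\K_3(A)$. In the last case, the group generated by the reflections deforms to an induced group.
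\end{corollary}

\subsection{Higher dimensions}
The optimal form of \cite[Theorem~1.4]{BGMM25} would be Corollary~\ref{intro:known} with no hypothesis on the deformation type. We do not prove this. In dimensions $4$ and $6$ we do not identify the deformation type of $X$. In higher dimension we exclude reflections only conditionally on Jiang's conjecture \cite[Conjecture~1.3(3)]{Jia23}, which predicts that the roots of the Riemann--Roch polynomial of any hyperk\"ahler manifold are negative even integers in arithmetic progression.

\begin{theorem}[\textit{cf.} Section~\ref{sec:high}]\label{intro:high}
Suppose that $n\geq4$ and that $g$ is a reflection of $X$. Then $F_g$ is a hyperk\"ahler manifold with $b_2(F_g)=b_2(X)$, and the following hold.
\begin{enumerate}
\item The Riemann--Roch polynomials of $X$ and $F_g$ cannot both have rational roots in arithmetic progression. Hence Jiang's conjecture implies that all finite symplectic quotients of hyperk\"ahler manifolds of dimension at least $8$ are terminal.
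\item Any set of pairwise commuting reflections of $X$ has at most $n-3$ elements.
\end{enumerate}
\end{theorem}

\subsection{Outline}
The exceptional divisor over $F_g$ gives a new class in $H^2$, and this class obeys the Fujiki relations like any other. All our results come from exploiting this.
\begin{itemize}
\item Section~\ref{sec:tools} collects the general results that we use.
\item Sections~\ref{sec:order} and~\ref{sec:lefschetz} prove Theorem~\ref{intro:general} and Corollary~\ref{intro:blowup}.
\item Section~\ref{sec:RR} expresses the Riemann--Roch data of $F_g$ through those of $X$.
\item Section~\ref{sec:six} combines these formulas with Guan's bounds for the fourfold $F_g$, and Section~\ref{sec:term} deduces the classification of the groups.
\item Section~\ref{sec:high} deals with dimension at least $8$.
\end{itemize}

\section{Notation}\label{sec:notation}
\begin{itemize}
\item A hyperk\"ahler manifold is a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of a symplectic form $\sigma$. By \cite{Sch22}, simple connectedness may be replaced by the condition $b_1=0$.
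\item The group $G$ acts on all fibers of the twistor family of an invariant K\"ahler class, with the same fixed loci, and some fibers are projective \cite{Huy99}. So we may and do assume that $X$ is projective. We write $\omega$ for an invariant ample class and for its pullbacks.
\item Statements on terminalizations refer to projective $X$, and terminalizations are projective and $\IQ$-factorial. Any two of them are equivalent under locally trivial deformation; see \cite[Corollary~6.17]{BL22} and \cite{Nam06}. The \emph{dissident locus} is the set of points at which $X/G$ is neither smooth nor locally the product of a manifold and a Du Val singularity.
\item $\Aut_0(X)$ is the group of automorphisms acting trivially on $H^2(X)$. It is finite and acts fiberwise on every small deformation of $X$ \cite[Theorem~2.1]{HT13}. Its fixed loci deform along with $X$.
\item A rational cohomology class, or a rational homogeneous polynomial on $H^2$, is \emph{persistent} if it is a Hodge class on all small locally trivial deformations.
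\item Cohomology has complex coefficients unless stated otherwise. The superscripts $\pm$ denote the eigenspaces of an involution, and $L_\beta$ is the cup product with $\beta$. Bundles and Chern classes on varieties with quotient singularities are taken in the orbifold sense.
\end{itemize}

\section{Symplectic varieties with quotient singularities}\label{sec:tools}

\subsection{Fujiki relations}
In this section, $Y$ is a projective symplectic variety of dimension $2n$ with quotient singularities, $h^{1,0}=0$ and $h^{2,0}=1$. Examples are $X$ itself and all projective crepant modifications of $X/G$ with quotient singularities.

\begin{theorem}[{\cite[Sections~4 and~5]{BL22}}]\label{thm:BL}
There is a quadratic form $q$ on $H^2(Y,\IQ)$, of signature $(3,b_2-3)$ and positive on ample classes, with the following properties.
\begin{enumerate}
\item The small locally trivial deformations of $Y$ are K\"ahler, and the classes of their symplectic forms fill a nonempty open subset of the cone $\{q=0\}\subset H^2(Y)$.
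\item A persistent polynomial of degree $k$ is zero if $k$ is odd, and a multiple of $q^{k/2}$ if $k$ is even.
\item The subalgebra generated by $H^2(Y)$ satisfies Poincar\'e duality, and it is isomorphic to $\Sym^kH^2(Y)$ in degree $2k\leq2n$.
\end{enumerate}
\end{theorem}

For manifolds these results are due to Beauville, Fujiki and Verbitsky, respectively. The third follows from the first by the argument of \cite{Bog96}.

\begin{corollary}\label{cor:fujiki}
\leavevmode
\begin{enumerate}
\item If $\gamma$ is a rational polynomial in the Chern classes, then $\int_Y\gamma e^\beta$ is a polynomial in $q(\beta)$.
\item If $q(\beta)\neq0$, then $L_\beta^k\colon H^{2n-k}(Y)\to H^{2n+k}(Y)$ is bijective.
\item An effective divisor $D$ with $q(D)\neq0$ meets every positive-dimensional irreducible component $Z$ of $\Sing(Y)$.
\end{enumerate}
\end{corollary}
\begin{proof}
The polynomials $\int_Y\gamma\beta^k$, $\det L_\beta^k$ and $\int_Z\beta^{\dim Z}$ in $\beta$ are persistent. For the last one, note that $Z$ extends to any small locally trivial deformation. The last two do not vanish on an ample class, so they are nonzero multiples of powers of $q$.
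\end{proof}

\subsection{A vanishing theorem}
For manifolds, the next result is due to Verbitsky \cite{Ver07}. We give a version of his argument which applies to orbifolds.

\begin{proposition}\label{prop:vanishing}
Suppose that $Y$ has isolated singularities. Let $\cL$ be a line bundle, some positive power of which is $\cO_Y(-D)$ for a nonzero effective divisor $D$. Then $H^j(Y,\Omega_Y^p\otimes\cL)=0$ for all $p$ and all $j<n$.
\end{proposition}
\begin{proof}
Choose a Ricci-flat orbifold K\"ahler form $\theta$ \cite[Theorem~6.5.6]{Joy00}. Then $\sigma$ is parallel, the metric is hyperk\"ahler, and $\mathrm{SU}(2)$ acts on harmonic $2$-forms. Each nontrivial irreducible summand contains a $(2,0)$-form, so the only one is $\langle\theta,\sigma,\bar\sigma\rangle$. Give $\cL$ a metric with harmonic curvature. The curvature of $\Omega^p_Y$ is $\mathrm{SU}(2)$-invariant as a $2$-form. Hence the curvature $\Theta$ of $\Omega^p_Y\otimes\cL$ satisfies
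\[
\sqrt{-1}\,\Theta=-c\,\theta\cdot\mathrm{id}+\eta,
\]
where $\eta$ is an invariant $2$-form with values in endomorphisms. The constant $c$ is positive because $\int_D\theta^{2n-1}>0$.

On $(0,\ast)$-forms with values in $\Omega^p_Y\otimes\cL$, the Lichnerowicz formula writes $2\Delta_{\bar\partial}$ as the sum of $\nabla^*\nabla$ and the Clifford product with $\Theta$. The operator $\nabla^*\nabla$ commutes with $\bar\sigma\wedge$. So does the term coming from $\eta$, since invariant $2$-forms act as the derivations given by $\mathfrak{sp}(n)$, which annihilate $\bar\sigma$. The term coming from $\theta$ is the scalar $2c(n-j)$ on $(0,j)$-forms. For a harmonic $(0,j)$-form $s$ we obtain
\[
\Delta_{\bar\partial}(\bar\sigma\wedge s)=-2c\,\bar\sigma\wedge s .
\]
As $\Delta_{\bar\partial}\geq0$, this gives $\bar\sigma\wedge s=0$. For $j<n$, the map $\bar\sigma\wedge$ is pointwise injective, so $s=0$.
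\end{proof}

\subsection{Characteristic numbers}
We need two results on manifolds. The Riemann--Roch polynomial $P$ of $X$, with respect to a given positive rational scaling of $q$, is defined by $P(q(\alpha))=\int_X\td(X)e^\alpha$.

\begin{theorem}[Nieper-Wi\ss kirchen \cite{NW03}]\label{thm:NW}
There are positive rational numbers $A$ and $\rho$ such that
\[
\int_X\td^{1/2}(X)\,e^\alpha=A\Bigl(q(\alpha)+\frac\rho2\Bigr)^n
\qquad\text{and}\qquad P(-t-2\rho)=(-1)^nP(t).
\]
\end{theorem}

The two formulas appear in this form in \cite[Section~2]{BS22} and \cite[Proposition~2.1]{Deb25}. Note that $A$ is also the leading coefficient of $P$.

\begin{theorem}[Guan \cite{Gua01}; see also {\cite[Section~4]{DHMV24}}]\label{thm:guan}
For a hyperk\"ahler fourfold $F$, the number
\[
M=288\int_F\td^{1/2}(F)=248-b_2+b_3/4
\]
is an integer. Either $240\leq M\leq262$, or $M=225$. In the latter case $b_2=23$, $b_3=0$ and $H^4(F)=\Sym^2H^2(F)$.
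\end{theorem}

\section{Codimension 2 fixed loci and terminalizations}\label{sec:order}

\begin{theorem}\label{thm:order}
Let $g$ be a reflection of order $m$, and let $F\subset\Fix(g)$ be a component of codimension $2$. Then $m=2$, or $m=3$ and $n=2$. All other components of $\Fix(g)$ are points.
\end{theorem}
\begin{proof}
The group $\langle g\rangle$ acts faithfully and with determinant $1$ on the normal spaces of $F$. So $X/\langle g\rangle$ has transversal $A_{m-1}$ singularities at every point of $F$. Let $Y\to X/\langle g\rangle$ be the crepant resolution along $F$, with no modification elsewhere. The curves in each exceptional chain are labeled by the nontrivial characters of $\langle g\rangle$, so they are not permuted by monodromy. Thus the exceptional locus is a chain of $\IP^1$-bundles $E_1,\dots,E_{m-1}$ over $F$.

By Theorem~\ref{thm:BL}(3), a product of at most $n$ nonzero classes in $H^2(Y)$ is nonzero. If $m\geq4$, this contradicts $E_1E_3=0$. If $m=3$, then $E_1$ and $E_2$ meet transversally in a copy of $F$. Both $K_Y$ and $K_F$ are trivial, so adjunction gives
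\[
E_1E_2(E_1+E_2)=0 .
\]
Hence $n=2$.

Finally, $\int\omega^{2n-1}E_1=0$ and $\int\omega^{2n-2}E_1^2<0$. The Fujiki relation then gives $q(\omega,E_1)=0$ and $q(E_1)<0$. Since $m$ is prime, every other component of $\Fix(g)$ yields a component of $\Sing(Y)$ disjoint from $E_1$. It is a point by Corollary~\ref{cor:fujiki}(3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro:blowup}]
The transversal singularities of $X/G$ in codimension $2$ are of the form $\IC^2/\Gamma$, where $\Gamma\subset\SL(2,\IC)$ consists of reflections and the identity. If $|\Gamma|$ is odd, then $\Gamma$ is cyclic, hence of order $3$. If $|\Gamma|$ is even, then $\Gamma$ has a unique involution, which is central. There are no elements of order $6$, hence none of order $3$, and $|\Gamma|=2$. One blowup resolves the singularities $A_1$ and $A_2$, and every terminalization agrees with the minimal resolution outside the dissident locus \cite[Proposition~3.7]{BGMM25}.
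\end{proof}

\section{Cohomology of the fixed locus}\label{sec:lefschetz}

\begin{notation}\label{not:inv}
Let $g$ be a reflection of order $2$. Let $\iota\colon F=F_g\hookrightarrow X$ be the inclusion, $N\simeq N^\vee$ its normal bundle, and $u=c_2(N)$. Consider
\[
X\xleftarrow{\ f\ }\tX=\mathrm{Bl}_FX\xrightarrow{\ \pi\ }Y=\tX/\langle g\rangle .
\]
By Theorem~\ref{thm:order}, $Y$ has isolated singularities. We identify the exceptional divisor $E=\IP(N)$ of $f$ with its image in $Y$. We have $\pi_*\cO_{\tX}=\cO_Y\oplus\cL$, with $\cL^2=\cO_Y(-E)$ and $\cL|_E=\cO_E(1)$.

We regard $H^*(Y)$ as a subring of $H^*(\tX)$ and integrate over $\tX$. For $\kappa\in H^*(F)$, let $\widehat\kappa$ be the pushforward to $\tX$ of the pullback of $\kappa$ to $E$, and put $\delta=\widehat1$. Since $c_1(N)=0$, the blowup formulas read
\begin{equation}\label{eq:ring}
H^k(Y)=H^k(X)^+\oplus\widehat{H^{k-2}(F)},\qquad
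x\cdot\widehat\kappa=\widehat{x|_F\,\kappa},\qquad
\widehat{\kappa_1}\cdot\widehat{\kappa_2}=-\iota_*(\kappa_1\kappa_2).
\end{equation}
In particular $\delta^2=-[F]$, and the two summands define a grading of the ring modulo $2$. The class $\delta$ is orthogonal to $H^2(X)^+$ and has negative square. We scale $q$ so that $q(\delta)=-1$, and we scale the form of $X$ compatibly.
\end{notation}

\begin{theorem}\label{thm:lefschetz}
We use Notation~\ref{not:inv}.
\begin{enumerate}
\item $H^k(X)^-=0$ for $k<n$.
\item The restriction $H^k(X)\to H^k(F)$ is bijective for $k<n-1$.
\item If $n=3$, then $\dim H^{1,2}(X)^-\leq\chi(F,N)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Tensor $0\to\cL^2\to\cO_Y\to\cO_E\to0$ with $\Omega^p_Y\otimes\cL^l$ and apply Proposition~\ref{prop:vanishing}. For $j\leq n-2$, we find that $H^j(E,\Omega^p_Y|_E(l))$ vanishes if $l\geq1$ and equals $H^j(Y,\Omega_Y^p)$ if $l=0$. Induction on $p$ in the sequences
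\begin{equation}\label{eq:conormal}
0\to\Omega_E^{p-1}(l+2)\to\Omega^p_Y|_E(l)\to\Omega^p_E(l)\to0
\end{equation}
now gives
\begin{equation}\label{eq:vanE}
H^j(E,\Omega_E^p(l))=0\qquad\text{for }p+j\leq n-2\text{ and }l\geq1.
\end{equation}

The anti-invariant part of $\pi_*\Omega^p_{\tX}$ is $\Omega^p_Y(\log E)\otimes\cL$. So the $j$-th cohomology of this sheaf is $H^{p,j}(\tX)^-=H^{p,j}(X)^-$. By the residue sequence and Proposition~\ref{prop:vanishing}, there is an injection
\[
H^{p,j}(X)^-\hookrightarrow H^j(E,\Omega_E^{p-1}(1))\qquad\text{for }j<n.
\]
With \eqref{eq:vanE}, this proves (1). For $n=3$ and $(p,j)=(1,2)$, the target is $H^2(F,N)$. The other cohomology groups of $N$ vanish by \eqref{eq:vanE} and Serre duality, which proves (3).

Finally, \eqref{eq:conormal} with $l=0$ and \eqref{eq:vanE} show that $H^k(Y)\to H^k(E)=H^k(F)\oplus\delta H^{k-2}(F)$ is bijective for $k\leq n-2$. This map is diagonal with respect to \eqref{eq:ring}, so (2) follows from (1).
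\end{proof}

\begin{lemma}\label{lem:meet}
If $n\geq3$ and $g\neq h$ are reflections, then $F_g$ and $F_h$ meet, and they do so transversally.
\end{lemma}
\begin{proof}
If they were disjoint, $\delta$ would annihilate the nonzero class $[F_h]+g[F_h]\in H^4(Y)$, against Corollary~\ref{cor:fujiki}(2). The group $\langle g,h\rangle\subset\Aut_0(X)$ is finite. At a common point $x$, its invariant subspace $T_xF_g\cap T_xF_h$ is therefore symplectic, and has codimension $2$ or $4$. In the first case $g$ and $h$ would have the same differential, hence be equal.
\end{proof}

\section{Riemann--Roch polynomial of the fixed locus}\label{sec:RR}

\begin{proposition}\label{prop:RR}
We use Notation~\ref{not:inv} and the notation of Theorem~\ref{thm:NW}. Let $R$ be the polynomial with $P(t)=R(t)+R(t-1)$, and put
\begin{equation}\label{eq:Q}
Q(t)=R(t)-R(t-4)=P(t)-P(t-1)+P(t-2)-P(t-3).
\end{equation}
For $\alpha\in H^2(X)^+$ and $t=q(\alpha)$, the following hold:
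\begin{enumerate}
\item $\int_F\td(F)e^\alpha=Q(t)$ and $\int_F\td(F)\ch(N)e^\alpha=Q(t-1)+Q(t-5)$;
\item $\int_F\td^{1/2}(F)e^\alpha=2nA(t+r/2)^{n-1}$, where $r=\rho-3/2$;
\item $\int_Fu^{n-1}=(2n)!\,A$;
\item $g$ has exactly $2^{2n+1}R(-1)$ isolated fixed points.
\end{enumerate}
\end{proposition}
\begin{proof}
The cokernels of $T_{\tX}\to f^*T_X$ and $T_{\tX}\to\pi^*T_Y$ are $\cO_E(1)$ and $\cO_E(-2)$. In the Grothendieck group of $\tX$, we thus have
\[
f^*T_X-\pi^*T_Y=\cO(E)+\cO(-E)-\cO(2E)-\cO(-2E).
\]
Moreover, $T_Y|_E=T_F+\cO_E(2)+\cO_E(-2)$ in the Grothendieck group of $E$. Therefore
\begin{equation}\label{eq:todd}
\td^{1/2}(X)=\td^{1/2}(Y)\cosh\frac\delta2,\qquad
\td^{1/2}(Y)|_E=\td^{1/2}(F)\,\frac{\delta}{\sinh\delta}.
\end{equation}

(1) By Corollary~\ref{cor:fujiki}(1), $\frac12\int_{\tX}\td(Y)e^\beta$ is a polynomial in $q(\beta)$. It equals $R(q(\beta))$, because $\td(X)=\frac12\td(Y)(1+\cosh\delta)$. The normal bundle of $E$ in $Y$ has class $2\delta$, so for $l\geq0$,
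\begin{align*}
R(t-l^2)-R(t-(l+2)^2)&=\frac12\int_{\tX}\td(Y)(1-e^{-2\delta})e^{\alpha-l\delta}\\
&=\int_E\td(E)e^{\alpha-l\delta}=\int_F\td(F)\ch(\Sym^lN)e^\alpha .
\end{align*}
Take $l=0$ and $l=1$.

(2) Write $\int_{\tX}\td^{1/2}(Y)e^\beta=T(q(\beta))$. By \eqref{eq:todd}, we have $T(t-1/4)=A(t+\rho/2)^n$. Differentiating $T(t-x^2)=\int_{\tX}\td^{1/2}(Y)e^\alpha\cosh(x\delta)$ at $x=1$ gives
\[
-2T'(t-1)=\int_E\td^{1/2}(Y)e^\alpha\sinh\delta=\int_E\td^{1/2}(F)e^\alpha\delta=-\int_F\td^{1/2}(F)e^\alpha .
\]

(3) Put $\beta=\delta$ in $\int_{\tX}\beta^{2n}=(2n)!\,A\,q(\beta)^n$, and use $\delta^2=-[F]$.

(4) Let $a$ be the number of isolated fixed points. The holomorphic Lefschetz formula on $\tX$ gives
\[
n+1=\frac a{4^n}+\int_E\frac{\td(E)}{1+e^{-\delta}}=\frac a{4^n}+R(0)-R(-1).
\]
On the other hand, $n+1=P(0)=R(0)+R(-1)$.
\end{proof}

\section{Sixfolds with a reflection}\label{sec:six}
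In this section $n=3$, and we keep the notation of Proposition~\ref{prop:RR}. Recall that $g\in\Aut_0(X)$.

\subsection{The fixed locus}

\begin{proposition}\label{prop:RRsix}
The fourfold $F$ is hyperk\"ahler with $b_2(F)=23$, and $g$ has $140$ isolated fixed points. Moreover,
\[
A=\frac1{12},\qquad\rho=4,\qquad P(t)=4\binom{t/2+3}3,\qquad Q(t)=\binom{t+3}2 .
\]
\end{proposition}
\begin{proof}
Put $\chi=\chi(\cO_F)$ and $\tau=\int_F\td^{1/2}(F)$. Theorem~\ref{thm:lefschetz} gives $b_1(F)=0$, so $\chi=2+h^{2,0}(F)\geq3$. The Beauville--Bogomolov cover of $F$ therefore has no torus factor. Its holomorphic Euler characteristic is then $3$ or $4$, so it has degree $1$. Thus either $F$ is hyperk\"ahler and $\chi=3$, or $F$ is a product of two K3 surfaces and $(\chi,\tau)=(4,1)$. In both cases $\int_Fc_2(F)\omega^2>0$. By Proposition~\ref{prop:RR}(2), the rational number $r$ is positive and $\tau=\frac32Ar^2$.

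By Theorem~\ref{thm:NW}, we can write $P(t)=A(t+\rho)^3+A_1(t+\rho)$. Setting $C=\frac{13}2A+2A_1$, we compute
\begin{equation}\label{eq:Rsix}
Q(t)=6A(t+r)^2+C,\qquad R(t)=(t+r+2)\Bigl(\frac A2\bigl((t+r+2)^2-4\bigr)+\frac C4\Bigr).
\end{equation}
The equality $Q(0)=\chi$ gives $C=\chi-4\tau$, and then $P(0)=4$ becomes
\begin{equation}\label{eq:main}
(2r+3)\Bigl(\frac\chi4-\tau\,\frac{(2r-1)(r-1)}{3r^2}\Bigr)=4 .
\end{equation}
For $(\chi,\tau)=(4,1)$, this reads $(2r-1)(r^2-r+3)=0$. Then $r=1/2$ and $C=0$, so $R(-1)<0$, against Proposition~\ref{prop:RR}(4).

Hence $F$ is hyperk\"ahler. Equation~\eqref{eq:main} shows that $r\neq\frac12,1$ and that $M=288\tau$ equals
\[
\varphi(r)=\frac{216\,r^2(6r-7)}{(2r+3)(2r-1)(r-1)}=216\,\frac{6-1/(r-1)}{4+4/r-3/r^2}.
\]
The second expression shows that $\varphi<0$ on $(0,\frac12)$, that $\varphi>345$ on $(\frac12,1)$, that $\varphi<173$ on $(1,\frac32]$, and that $\varphi$ is strictly increasing on $[\frac32,\infty)$. Also $\varphi(\frac52)=225$, $\varphi(3)<240$ and $\varphi(5)>262$. By Theorem~\ref{thm:guan}, either $r=\frac52$ or $3<r<5$.

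Suppose that $3<r<5$, and write $r=x/y$ in lowest terms. Then
\[
M(2x+3y)(2x-y)(x-y)=216\,x^2(6x-7y).
\]
As $x-y$ is coprime to $x$ and to $6x-7y$, it divides $216$. A prime other than $2$ and $3$ dividing $2x-y$ or $2x+3y$ would divide both $x$ and $y$, so there is no such prime. The integers $x-y$ and $2x-y>1$ are coprime, whence $x-y\in\{1,2,4,8,3,9,27\}$. Moreover,
\[
\frac94<\frac{2x-y}{x-y}<\frac52 .
\]
The only possibility is $(x-y,2x-y)=(27,64)$. But then $2x+3y=104$ is divisible by $13$, a contradiction.

Thus $r=\frac52$ and $M=225$. It follows that $A=\frac1{12}$, $C=-\frac18$, $A_1=-\frac13$ and $2^7R(-1)=140$.
\end{proof}

\subsection{The second Betti number}
Let
\[
U=\Bigl\{x\in H^4(Y)\ \Big|\ \int x\beta^4=0\text{ for all }\beta\in H^2(Y)\Bigr\},\qquad e=h^{3,1}(Y)-h^{1,1}(Y).
\]
By Theorem~\ref{thm:BL}(3), $H^4(Y)=\Sym^2H^2(Y)\oplus U$. Hence $U^{4,0}=0$ and $\dim U^{3,1}=e$. The next lemma is an elementary substitute for the action of the Looijenga--Lunts--Verbitsky algebra \cite{LL97}.

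\begin{lemma}\label{lem:I}
Let $\beta,\gamma\in H^2(Y)$ be orthogonal classes with $q(\beta)=q(\gamma)\neq0$. The endomorphism $I=(L_\beta^2)^{-1}L_\beta L_\gamma$ of $H^4(Y)$ preserves $U$, and on $U$ we have
\[
I^3=-I,\qquad\tr I^2=-2e,\qquad L_\gamma^2=L_\beta^2(1+2I^2),\qquad L_\gamma I=L_\beta I^2 .
\]
\end{lemma}
\begin{proof}
By Corollary~\ref{cor:fujiki}(2), $I$ is a regular function of $(\beta,\gamma)$, so the assertions are Zariski closed conditions. In the coordinates $\beta\pm\sqrt{-1}\gamma$, such pairs form an open subset of the product of two copies of the irreducible cone $\{q=0\}$. The pairs $(\sigma,\bar\sigma)$ coming from small locally trivial deformations of $Y$ are Zariski dense there, by Theorem~\ref{thm:BL}(1). So we may assume that $\sigma=\beta+\sqrt{-1}\gamma$ and $\bar\sigma=\beta-\sqrt{-1}\gamma$.

If $x\in U^{3,1}$, then $\sigma x\in H^{5,1}$ is orthogonal to $H^{1,5}=\bar\sigma^2H^{1,1}$, so it vanishes. Thus $\gamma x=\sqrt{-1}\beta x$ and $Ix=\sqrt{-1}x$. The conjugate statement holds on $U^{1,3}$. If $x\in U^{2,2}$, then $\sigma^2x\in H^{6,2}$ is orthogonal to $H^{0,4}=\IC\bar\sigma^2$, so it vanishes, and so does $\bar\sigma^2x$. Thus $\beta^2x=\gamma^2x$ and $Ix=0$. All the assertions follow.
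\end{proof}

Scale the form $q_F$ on $H^2(F)$ so that $\int_F\gamma^4=3q_F(\gamma)^2$. The coefficients of $Q$ show that $q_F(\alpha|_F)=2q(\alpha)$ and $\int_Fc_2(F)\gamma^2=30q_F(\gamma)$. So $V=H^2(X)$ embeds in $H^2(F)$. Its orthogonal complement $V^\perp$ is negative definite, and it stays of type $(1,1)$ when $X$ is deformed. Define a self-adjoint endomorphism $B$ of $H^2(F)$ by
\[
q_F(B\gamma,\gamma')=\int_Fu\gamma\gamma' .
\]

\begin{proposition}\label{prop:b2}
We have $b_2(X)=7$ and $\dim H^{3,1}(X)^+=6$. Moreover, there is a nonzero rational class $\kappa_0\in V^\perp$ with $B\kappa_0=-2\kappa_0$ and $\iota_*\kappa_0\in\omega\cdot H^4(X)$.
\end{proposition}
\begin{proof}
Since $\ch(N)=2-u+u^2/12$, Proposition~\ref{prop:RR}(1) gives
\[
2Q(t)-\frac12\int_Fu\alpha^2+\frac1{12}\int_F\bigl(u^2-c_2(F)u\bigr)=t^2-t+4 .
\]
Together with Proposition~\ref{prop:RR}(3), this yields
\begin{equation}\label{eq:u}
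\int_Fu\alpha^2=6q_F(\alpha)\ \ (\alpha\in V),\quad\int_Fu^2=60,\quad\int_Fc_2(F)u=84,\quad\chi(F,N)=4 .
\end{equation}
For rational $\kappa\in V^\perp$, the linear form $\alpha\mapsto\int_Fu\kappa\alpha$ on $H^2(X)$ is persistent, hence zero. So $B$ preserves $V^\perp$, and $B=6$ on $V$.

Let $B_0$ be the symmetric matrix of $u\in\Sym^2H^2(F)$ in an orthonormal basis. The Fujiki relation on $F$ gives $B=2B_0+\tr(B_0)\,\mathrm{id}$, so $\tr B=25\tr B_0$. Therefore
\[
\int_Fc_2(F)u=30\tr B_0=\tfrac65\tr B,\qquad
\int_Fu^2=\tr(B_0B)=\tfrac12\tr B^2-\tfrac1{50}(\tr B)^2 .
\]
By \eqref{eq:u}, we get $\tr B=70$ and $\tr B^2=316$.

We now compute the eigenvalues of $B$ on $V^\perp$. The space $U$ is compatible with the decomposition \eqref{eq:ring}. Its second summand is $\widehat{V^\perp}$, because
\[
\int_{\tX}\widehat\kappa\,(\alpha+x\delta)^4=-4x\int_F\kappa\alpha^3+4x^3\int_Fu\kappa\alpha .
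\]
Apply Lemma~\ref{lem:I} to $\gamma=\delta$ and a complex multiple $\beta$ of $\omega$ with $q(\beta)=-1$. For $\kappa\in V^\perp$ we have $u\kappa=-\frac12\beta^2B\kappa$, as one checks by pairing with $H^2(F)$. Hence $\delta^2\widehat\kappa=\frac12\beta^2\widehat{B\kappa}$, that is,
\[
B=2+4I^2\qquad\text{on }V^\perp\simeq\widehat{V^\perp}.
\]
The operator $-I^2$ is a projector of rank $2e$ on $U$. The operator $I$ is invertible on its image and exchanges the two summands of \eqref{eq:ring}. So $-I^2$ has rank $e$ on $\widehat{V^\perp}$. Thus $B$ has eigenvalues $\pm2$ on $V^\perp$, and $-2$ has multiplicity $e$. With $b=b_2(X)$, we obtain
\[
316=36b+4(23-b),\qquad70=6b+2(23-b)-4e .
\]
Hence $b=7$ and $e=1$. Then $h^{1,1}(Y)=6$ and $h^{3,1}(Y)=7$, so $\dim H^{3,1}(X)^+=6$ by \eqref{eq:ring}.

Let $\kappa_0$ be a rational generator of the $(-2)$-eigenspace. Then $\widehat{\kappa_0}=-I^2\widehat{\kappa_0}$, and Lemma~\ref{lem:I} gives $-\iota_*\kappa_0=\delta\,\widehat{\kappa_0}=\beta\cdot I\widehat{\kappa_0}$, where $I\widehat{\kappa_0}\in H^4(X)^+$.
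\end{proof}

\subsection{The third Betti number and the Chern numbers}

\begin{proposition}\label{prop:b3}
We have $b_3(X)=8$. The reflection $g$ acts as $-1$ on $H^3(X)$ and trivially on $H^{3,1}(X)$. The Chern numbers of $X$ are those in Theorem~\ref{intro:six}.
\end{proposition}
\begin{proof}
Since $F$ has no odd cohomology, $\delta$ annihilates $H^3(Y)=H^3(X)^+$. This space is therefore zero by Corollary~\ref{cor:fujiki}(2). Put $d=\dim H^{1,3}(X)^-$. Using $H^{1,j}\simeq H^{1,6-j}$, we find that the Lefschetz number of $g$ on $\Omega^1_X$ is
\[
-5-h^{1,2}-(6-d)-h^{1,2}-5=-16-2h^{1,2}+d .
\]
Let $D=2+\ch(N)$, so that $1/D=\frac14+\frac u{16}+\cdots$. The Lefschetz formula for $\cO_X$ gives $\int_F\td(F)/D=4-\frac{140}{64}=\frac{29}{16}$. We also have $\chi(\Omega^1_F)=-42$. By the Lefschetz formula for $\Omega^1_X$ and \eqref{eq:u}, the number above equals
\begin{multline*}
-\frac{6\cdot140}{64}+\int_F\td(F)\,\frac{(\ch(\Omega^1_F)-4)+6-D}{D}\\
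=-\frac{105}8+\Bigl(\frac{-42-12}4-\frac{84}{16}\Bigr)+\frac{87}8-3=-24 .
\end{multline*}
So $2h^{1,2}=8+d$. But $h^{1,2}\leq4$ by Theorem~\ref{thm:lefschetz}(3) and \eqref{eq:u}. Hence $h^{1,2}=4$ and $d=0$.

It follows that $\chi(\Omega^1_X)=-8$. We also know that $\chi(\cO_X)=4$ and $\int_X\td^{1/2}(X)=A(\rho/2)^3=\frac23$. These three numbers are, in this order,
\[
\frac{10c_2^3-51c_2c_4-82c_6}{10080},\qquad\frac{10c_2^3-9c_2c_4+2c_6}{60480},\qquad\frac{31c_2^3-44c_2c_4+16c_6}{967680}.
\]
The unique solution is $(c_2^3,c_2c_4,c_6)=(30208,6784,448)$.
\end{proof}

\section{Terminalizations of quotients of sixfolds}\label{sec:term}

\subsection{Groups generated by reflections}

\begin{proposition}\label{prop:commute}
Any two reflections of a hyperk\"ahler sixfold commute.
\end{proposition}
\begin{proof}
Let $g$ be a reflection, and let $\xi=\iota_*\kappa_0\in H^6(X)$ be as in Proposition~\ref{prop:b2}. This class is persistent, and
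\begin{equation}\label{eq:xi}
\int_X\xi^2=\int_Fu\kappa_0^2=-2q_F(\kappa_0)>0 .
\end{equation}
We first show that every reflection $k$ fixes $\xi$. Let $H^-$ be the $(-1)$-eigenspace of $k$ on $H^4(X)$. We can write $\xi-k\xi=\omega y$ with $y\in H^-$. By Proposition~\ref{prop:b3}, every rational class $z\in H^-$ is persistent. So the linear form $\alpha\mapsto\int_X(\xi-k\xi)z\alpha$ is persistent, hence zero. Thus $\int_X\omega^2yz=0$ for all $z\in H^-$, and $y=0$ by the hard Lefschetz theorem.

Now suppose that $gk$ has order $m\geq3$. All elements $g(gk)^j$ are conjugate to $g$ or $k$, so they are reflections. Replacing $k$ by one of them, we may assume that $m$ is an odd prime or $4$. Put $h=kgk\neq g$ and $Z=F_g\cap F_h$. By Lemma~\ref{lem:meet}, $Z$ is a smooth surface.

We claim that $k$ fixes $Z$ pointwise. If $m$ is odd, this holds because $k\in\langle g,h\rangle$. If $m=4$, then $h$ commutes with $g$ and restricts to a reflection of $F_g$, so $Z$ is connected by Theorem~\ref{thm:order}. It contains the nonempty surface $F_g\cap F_k$, and is therefore equal to it.

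By transversality and the claim,
\[
\int_X\xi^2=\int_X\xi\cdot k\xi=\int_Z\kappa_0^2 .
\]
For each component $Z'$ of $Z$, the linear form $\alpha\mapsto\int_{Z'}\kappa_0\alpha$ is persistent, hence zero. So $\kappa_0|_{Z'}$ is a real primitive $(1,1)$-class. The Hodge index theorem gives $\int_Z\kappa_0^2\leq0$, against \eqref{eq:xi}.
\end{proof}

\begin{lemma}\label{lem:coset}
Let $W\neq1$ be a group generated by reflections of a sixfold. Then $W\simeq C_2^{i+1}$ for some $i\geq0$, and the reflections in $W$ are exactly the $2^i$ elements acting as $-1$ on $H^3(X)$.
\end{lemma}
\begin{proof}
In view of Propositions~\ref{prop:b3} and~\ref{prop:commute}, it remains to show that an element $w$ acting as $-1$ on $H^3(X)$ is a reflection. Let $g\in W$ be a reflection. We may assume that $w\neq g$, so $w$ restricts to a nontrivial symplectic involution of $F_g$.

This involution fixes a surface, as in \cite{Cam12}. Indeed, otherwise the Lefschetz formula for $\cO$ would give $48$ fixed points. The formula for $\Omega^1$ would then give trace $6$ on $H^{1,1}(F_g)$, which has odd dimension $21$.

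Along this surface, $w$ acts on $N$ as $\pm1$. So $w$ or $gw$ is a reflection. The latter is not, since it acts trivially on $H^3(X)\neq0$.
\end{proof}

\subsection{Terminalizations via explicit blowups}\label{sec:YW}
In this subsection $n\geq3$, and $W$ is a group generated by commuting reflections. The stabilizer $W_x$ of a point acts on $T_xX\simeq(\IC^2)^n$ as a subgroup of $\{\pm1\}^n$. Let $W_x^\circ\simeq C_2^j$ be generated by the $j$ reflections $g$ with $x\in F_g$. Then $W_x=W^\circ_x\times W'_x$, where $W'_x$ acts on the other $n-j$ factors with no fixed space of codimension $2$.

Let $\tX_W$ be the blowup of all the $F_g$ with $g\in W$, in any order, and put $Y_W=\tX_W/W$. Over a neighborhood of the image of $x$, this variety is modeled on
\[
(T^*\IP^1)^j\times(\IC^2)^{n-j}/W'_x .
\]
So $Y_W$ is a terminalization of $X/W$ with quotient singularities. It is smooth if and only if $W_x=W^\circ_x$ for all $x$.

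The exceptional classes $\delta_g\in H^2(Y_W)$ satisfy $\delta_g^2=-[F_g]$. They are orthogonal to $H^2(X)$ and to each other, since $\int\delta_g\alpha^{2n-1}=\int\delta_g\delta_h\alpha^{2n-2}=0$ for $g\neq h$ and $\alpha\in H^2(X)$. If $n=3$, then $\int_{\tX_W}\beta^6=60q(\beta)^3$ with $q(\delta_g)=-1$ for all $g$. For distinct reflections $g,h,k$, we deduce that
\begin{equation}\label{eq:triple}
[F_g][F_h][F_k]=4,\qquad[F_g][F_h]^2=12 .
\end{equation}

\subsection{The five cases}
The configuration of fixed loci that appears below for $i=4$ is the one computed by Floccari on $\K_3(A)$ \cite[Section~2]{Flo24}.

\begin{proof}[Proof of Theorem~\ref{intro:term}]
Let $W\subset G$ be generated by the reflections. As in the proof of \cite[Proposition~8.1]{BGMM25}, $Y_W/(G/W)$ is a terminalization of $X/G$. It has quotient singularities, hence so does every terminalization. A smooth terminalization is simply connected by \cite{Sch22}. So it remains to treat $G=W\simeq C_2^{i+1}$ and $Y=Y_W$. Here $b_2(Y)=7+2^i$ by Proposition~\ref{prop:b2} and Lemma~\ref{lem:coset}.

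Fix a reflection $g\in W$. There are $(2^i-1)(2^i-2)/6$ unordered triples of distinct reflections with product $g$. By \eqref{eq:triple}, the fourfolds of each triple meet in four points, and these are isolated fixed points of $g$. No point lies on more than three fourfolds. Hence exactly $\frac23(2^i-1)(2^i-2)$ isolated fixed points $x$ of $g$ satisfy $g\in W_x^\circ$. It follows that
\[
\tfrac23(2^i-1)(2^i-2)\leq140 .
\]
So $i\leq4$. If $i<4$, the inequality is strict and $Y$ is singular.

Let $i=4$. Then equality holds, so every reflection in $W_x$ lies in $W^\circ_x$. Let $w\in W$ be neither the identity nor a reflection. It suffices to show that $\Fix(w)$ is the union of the eight surfaces $F_h\cap F_{hw}$, where $h$ runs over the reflections. Each of these is connected, by Theorem~\ref{thm:order} applied to $F_h$.

If $x\in\Fix(w)$ lies on some $F_g$, then both $g$ and the reflection $gw$ lie in $W_x^\circ$. So $w\in W_x^\circ$. As $w$ acts trivially on $H^3(X)$, it is a product of two of the generators of $W^\circ_x$, and $x$ lies on one of the eight surfaces. A component of $\Fix(w)$ which meets no $F_g$ is a point, by Corollary~\ref{cor:fujiki}(3).

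It remains to exclude such points. Put $Z=F_h\cap F_{hw}$, and apply Proposition~\ref{prop:RR} to the reflection $hw$ of the fourfold $F_h$, with constants $A'$ and $\rho'$. Part (3) and \eqref{eq:triple} give $A'=\frac12$. From $A'(\rho'/2)^2=\frac{225}{288}$ we get $\rho'=\frac52$. Part (2) then gives $\int_Z\td^{1/2}(Z)=1$, that is, $\chi(\cO_Z)=2$. So each of the eight surfaces contributes
\[
\frac{2}{16}+\frac{12+12}{64}=\frac12
\]
to the holomorphic Lefschetz number of $w$, which is $4$. An isolated fixed point would add $\frac1{64}$, so there is none.
\end{proof}

\subsection{The known deformation types}\label{sec:known}
\begin{proof}[Proof of Corollary~\ref{intro:known}]
Let $n\geq3$. All reflections lie in $\Aut_0(X)$, which is a deformation invariant. This group is trivial for $S^{[n]}$ \cite[Proposition~10]{Bea83} and for O'Grady's tenfold \cite{MW17}. O'Grady's sixfold has $b_2=8$, so it is excluded by Proposition~\ref{prop:b2}. Finally, $\Aut_0(\K_n(A))=A[n+1]\rtimes\{\pm\mathrm{id}\}$ consists of induced automorphisms \cite{BNS11}, so $n=3$ by \cite[Theorem~1.4]{BGMM25}.
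\end{proof}

\section{Reflections in dimension at least 8}\label{sec:high}
Let $n\geq4$. By Theorem~\ref{thm:lefschetz}, we have $b_1(F_g)=0$ and $H^2(F_g)\simeq H^2(X)$. So $F_g$ is a hyperk\"ahler manifold \cite{Sch22}. Its Riemann--Roch polynomial is $Q$, up to a rational rescaling of the variable.

\begin{proof}[Proof of Theorem~\ref{intro:high}(1)]
Put $\partial=d/dt$ and
\[
s_c=\frac{\sinh(c\partial/2)}{c\partial/2}=\exp\Bigl(\frac{c^2\partial^2}{24}-\frac{c^4\partial^4}{2880}+\cdots\Bigr).
\]
Suppose that the roots of $P$ and $Q$ form arithmetic progressions with rational differences $c$ and $d$. Their means are $-\rho$ and $-r$. The Riemann--Roch formula for projective spaces gives
\[
P=A\,e^{\rho\partial}s_c^{-n-1}\,t^n,\qquad Q=2nA\,e^{r\partial}s_d^{-n}\,t^{n-1}.
\]
Equation~\eqref{eq:Q} says that $Q=2\partial\,e^{-3\partial/2}s_1s_4s_2^{-1}P$. Hence $s_c^{n+1}s_d^{-n}\equiv s_1s_4s_2^{-1}$ modulo $\partial^n$. Taking logarithms, we get
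\[
(n+1)c^2-nd^2=13,\qquad\text{and}\qquad(n+1)c^4-nd^4=241\quad\text{if }n\geq5 .
\]
For $n\geq5$, these give $n(n+1)(c^2-d^2)^2=13^2-241<0$, which is absurd. For $n=4$, the first equation gives a primitive integral solution of $5x^2=y^2+13z^2$. Since $2$ is not a square modulo $5$, the prime $5$ divides $y$ and $z$, hence $x$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:high}(2)]
Suppose that $n-2$ reflections commute pairwise, and let $g$ be one of them. By Lemma~\ref{lem:meet}, each of the others, say $h$, restricts to a reflection of $F_g$. The element $gh$ has a fixed component of codimension $4$, so it is not a reflection by Theorem~\ref{thm:order}. Hence these restrictions are distinct. By induction we may assume that $n=4$ and that $g\neq h$ commute.

Let $q_g$ and $q_h$ be the forms on $H^2(X)$ scaled for $g$ and $h$ as in Notation~\ref{not:inv}, and write $q_g=c\,q_h$. By Section~\ref{sec:YW}, $\int\delta_g^2(\alpha+x\delta_h)^6$ is proportional to $(q_h(\alpha)-x^2)^3$. So $q_h$ is also the form scaled for the reflection $h$ of the sixfold $F_g$. Let $\rho$ be the constant of $X$ for $q_g$. Propositions~\ref{prop:RR}(2) and~\ref{prop:RRsix} give $\rho-\frac32=4c$, and by symmetry $\rho/c-\frac32=4/c$. Hence $c=1$, and the polynomial attached to $g$ is $Q(t)=4\binom{t/2+3}3$. But then
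\[
\chi(F_g,N)=Q(-1)+Q(-5)=\tfrac32
\]
is not an integer.
\end{proof}

\begin{remark}
Equation~\eqref{eq:Q} alone does not exclude a single reflection in dimension $8$. It is satisfied by $P(t)=\frac1{48}(t+4)(t+5)(t^2+9t+12)$ and $Q(t)=\binom{t+4}3$, which have the required symmetry and constant terms.
\end{remark}

\end{document}
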